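# Vector fields in Galileon gravity: stable self-acceleration and a sharp charge bound for screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Galileon scalar can couple to an Abelian vector through derivative operators that keep the field equations of second order. We study the stability of self-accelerating and screened solutions of this system, for fluctuations of arbitrary direction and wavelength. We find de Sitter solutions that are sustained by the vector field and whose fluctuations have positive energy. We then show that the Vainshtein mechanism tolerates only a limited vector charge. The cubic Galileon has no stable point-source solution once the derivative coupling is switched on. With a quartic term, stability bounds the charge-to-mass ratio of the source, unless the couplings obey one algebraic relation. The bound comes from obliquely propagating modes, and it can be violated while all radial and angular sound speeds are real. We prove that the bound is sharp on an open set of couplings, and that some of the exceptional theories are stable for every charge.

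## 1 Introduction

Theories that modify general relativity at large distances contain light fields besides the graviton. These fields are usually asked to accelerate the universe without a cosmological constant, and to hide near massive bodies. Galileon scalars can do both [1]. Many constructions also contain a vector, which can couple to the scalar through the $p$-form Galileon operators [2, 3].

Tasinato, Koyama and Khosravi [4] studied these operators and reached two conclusions. First, their self-accelerating solutions with a vector profile have no vector kinetic term and generically contain a ghost, as happens in massive gravity [3]. Second, a vector charge can enlarge the Vainshtein radius of a source by an arbitrary factor. They tested the charged solutions against spherically symmetric fluctuations only.

The same operators appear in the gauge-invariant scalar-vector-tensor theories of [5]. Stability conditions for these theories were derived in the odd-parity sector [6], in the even-parity sector [7], and for dyonic backgrounds [8]. Those works concern black holes, do not include Galileon self-interactions, and test gradient stability along the radial and angular directions. Instabilities of spherical backgrounds are also known for multi-Galileons [9], for the highest scalar-tensor coupling [10], in bigravity [11], and for the Horndeski vector-tensor interaction [12]. To our knowledge, the full stability of the charged solutions of [4] has remained open, and no stable vector-supported de Sitter solution of this theory was known.

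We obtain three results. Here $d_3,d_4$ are the cubic and quartic Galileon couplings, and $\beta,\gamma$ are the cubic and quartic scalar-vector couplings.

1. There is a further branch of self-accelerating solutions, supported by a vector whose kinetic term does not vanish. We give necessary and sufficient conditions for its linear stability, and they can be met.
2. If $3\beta d_4\neq\gamma d_3$, a point source of mass $M$ and charge $Q\ne0$ can be stable only if $d_4>0$, $\gamma>0$ and
$$d_4\,Q^2\le\gamma\,M^2 .$$
The charge then enlarges the Vainshtein radius by at most $2^{1/3}$.
3. On an open set of couplings this inequality is also sufficient, for all multipoles and wavelengths. Some theories with $3\beta d_4=\gamma d_3$ are stable for all $Q/M$, so the exception cannot be removed.

Section 2 introduces the Lagrangian and two stability criteria. Section 3 treats self-acceleration and Section 4 treats screening. A summary and two short appendices follow.

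## 2 The scalar-vector-tensor Lagrangian and its fluctuations

We use the Lagrangian $\mathcal L=\mathcal L_{st}+\mathcal L_{sv}$ of [4], with signature $(-,+,+,+)$. The Planck mass and the strong coupling scale are absorbed in the couplings and sources.

### 2.1 The scalar-tensor contribution

With $\Pi_{\mu\nu}=\partial_\mu\partial_\nu\pi$, the first term is [13]
$$\mathcal L_{st}=-\tfrac12h^{\mu\nu}(\mathcal Eh)_{\mu\nu}+h^{\mu\nu}\sum_{n=1}^3c_nX^{(n)}_{\mu\nu}.\tag{1}$$
The tensor $X^{(n)}$ is the rank-four generalized Kronecker delta contracted with $n$ factors of $\Pi$ and $3-n$ identity matrices. Thus $X^{(0)}=6\eta$ and $X^{(1)}=2(\eta\Box\pi-\Pi)$. The linearized Einstein operator obeys $\mathcal E(\pi\eta)=\frac12X^{(1)}$.

For screening we follow [4] and set $c_3=0$. The tensor can then be de-mixed, which leaves a scalar Galileon with Euler–Lagrange expression
$$d_2\sigma_1+2d_3\sigma_2+6d_4\sigma_3+24d_5\sigma_4 .\tag{2}$$
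The $\sigma_n$ are the elementary symmetric polynomials of the eigenvalues of $\Pi^\mu{}_\nu$. We treat the $d_n$ as free parameters and include the quintic term, which [4] omits.

### 2.2 The scalar-vector contribution

In terms of the dual field strength,
$$\mathcal L_{sv}=\tfrac14\tilde F^{\mu\nu}\tilde F^{\rho\sigma}\left(\alpha\,\eta_{\mu\rho}\eta_{\nu\sigma}+2\beta\,\eta_{\mu\rho}\Pi_{\nu\sigma}+\gamma\,\Pi_{\mu\rho}\Pi_{\nu\sigma}\right).\tag{3}$$
The couplings of Section 4 of [4] correspond to $(\alpha,\beta,\gamma)=(4\hat e_2,4\hat e_3,2\hat e_4)$. We define
$$P(p,p')=\alpha+\beta(p+p')+\gamma pp',\qquad N(p)=\beta+\gamma p,\qquad N_{\mu\nu}=\beta\eta_{\mu\nu}+\gamma\Pi_{\mu\nu}.$$
In integrating by parts we use $\partial_\mu\tilde F^{\mu\nu}=0$ and the total symmetry of $\partial_\sigma N_{\mu\nu}$. For example, (3) adds $\frac12N_{\mu\rho}\,\partial_\sigma\tilde F^{\mu\nu}\partial_\nu\tilde F^{\rho\sigma}$ to the scalar equation.

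### 2.3 Fluctuations around electrostatic backgrounds

All our backgrounds have a static electric field, $\tilde F^{ij}=\varepsilon_{ijk}E_k$, and no magnetic field. The component $\Pi^0{}_0=p_0$ is constant and $\Pi_{0i}=0$. At each point, $\Pi_{ij}$ and $\partial_iE_j$ are diagonal in a common frame, with eigenvalues $p_i$ and $v_i$.

In that frame, let $j,k$ denote the two directions other than $i$. The vector term in the scalar equation and Gauss's law are, respectively,
$$-\sum_iN(p_i)\,v_jv_k,\qquad\qquad\sum_iP(p_j,p_k)\,v_i=0.\tag{4}$$

Let $\varphi$ be the scalar fluctuation, and let $\mathbf e,\mathbf b$ be the electric and magnetic fluctuations. The quadratic terms of (3) that contain $\varphi$ are
$$\tilde F^{\mu\nu}\delta\tilde F^{\rho\sigma}N_{\mu\rho}\,\partial_\nu\partial_\sigma\varphi+\tfrac\gamma4\tilde F^{\mu\nu}\tilde F^{\rho\sigma}\partial_\mu\partial_\rho\varphi\,\partial_\nu\partial_\sigma\varphi .$$
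Up to total derivatives they equal
$$-\delta\tilde F^{\rho\sigma}N_{\rho\mu}W_\sigma{}^\mu-\tfrac\gamma4W_\rho{}^\nu W_\nu{}^\rho,\qquad W_\sigma{}^\mu=\partial_\sigma\tilde F^{\mu\nu}\partial_\nu\varphi .$$
The only non-zero components of $W$ are $W_j{}^i=-\varepsilon_{ijk}v_j\partial_k\varphi$, with no sum on $j$.

The scalar sector contributes $\frac12K_t\dot\varphi^2-\frac12\sum_iZ_i(\partial_i\varphi)^2$. For the Galileon, $K_t$ and $Z_i$ are the derivatives of (2) with respect to $p_0$ and $p_i$. The full quadratic Lagrangian is therefore
$$\mathcal L_2=\tfrac12K_t\dot\varphi^2+\sum_i\left[-\tfrac12K_i(\partial_i\varphi)^2+\tfrac12\epsilon_ie_i^2-\tfrac12\nu_ib_i^2+m_ie_i\partial_i\varphi\right],\tag{5}$$
with
$$K_i=Z_i-\gamma v_jv_k,\quad\epsilon_i=P(p_j,p_k),\quad\nu_i=P(p_0,p_i),\quad m_i=N(p_j)v_k+N(p_k)v_j.\tag{6}$$
No short-wavelength approximation has been made.

### 2.4 Two stability criteria

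Regard $K,\epsilon,\nu,m$ as symmetric matrices, and write $K[\mathbf k]=\sum_iK_ik_i^2$, and so on. With $\mathbf D=\epsilon\mathbf e+m\nabla\varphi$, the fluctuations obey
$$K_t\ddot\varphi=\nabla\cdot(K\nabla\varphi-m\mathbf e),\quad\dot{\mathbf D}=\nabla\times(\nu\mathbf b),\quad\dot{\mathbf b}=-\nabla\times\mathbf e,\quad\nabla\cdot\mathbf D=\nabla\cdot\mathbf b=0.\tag{7}$$
We take fluctuations that decay at infinity. On the surface of a source, of any radius, we set $\varphi$ and the tangential part of $\mathbf e$ to zero. Then (7) conserves the energy
$$\mathcal H=\tfrac12\int d^3x\left(K_t\dot\varphi^2+K[\nabla\varphi]+\epsilon[\mathbf e]+\nu[\mathbf b]\right).\tag{8}$$

**Local criterion.** We call a background *locally stable* at a point if, with the coefficients frozen there, every plane wave obeying the constraints has positive energy. This is the usual absence of ghosts and gradient instabilities.

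Exciting $\dot\varphi$, $\mathbf e$ or $\mathbf b$ alone shows that $K_t$, $\epsilon_i$ and $\nu_i$ must be positive. At fixed $\varphi$, the minimum of $\epsilon[\mathbf e]$ subject to $\mathbf k\cdot\mathbf D=0$ is $m[\mathbf k]^2|\varphi|^2/\epsilon[\mathbf k]$. Local stability is therefore equivalent to
$$K_t,\ \epsilon_i,\ \nu_i>0,\qquad\Delta(\mathbf k)\equiv K[\mathbf k]\,\epsilon[\mathbf k]+m[\mathbf k]^2>0\quad\text{for all }\mathbf k\ne0.\tag{9}$$

Suppose the first conditions hold but $\Delta(\mathbf k)<0$. Since $\ddot{\mathbf D}=-\nabla\times(\nu\nabla\times\mathbf e)$, the amplitudes $(\varphi,\mathbf D)$ form a system of oscillators with positive kinetic energy. Its potential energy, $\frac12(K[\nabla\varphi]+\epsilon[\mathbf e])$, is indefinite. One mode then grows exponentially, at a rate proportional to $|\mathbf k|$.

Because $\Delta$ is quartic in $\mathbf k$, positivity along the principal axes does not imply (9).

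**Global criterion.** Gauss's law gives $\int\mathbf D\cdot\nabla\varphi=0$, so we can subtract any constant multiple $\lambda$ of this integral from $\mathcal H$. This device is known as the translation method in the theory of composites [14]. It gives
$$\mathcal H=\tfrac12\int d^3x\left(K_t\dot\varphi^2+\nu[\mathbf b]+\epsilon[\mathbf e-\lambda\nabla\varphi]+\kappa[\nabla\varphi]\right),\qquad\kappa_i=K_i-2\lambda m_i-\lambda^2\epsilon_i.\tag{10}$$
If $K_t,\epsilon_i,\nu_i,\kappa_i$ are positive everywhere for one constant $\lambda$, the conserved energy is a sum of squares. This excludes ghosts and exponentially growing modes at every wavelength, and we then call the background *stable*.

A stable background is locally stable, because
$$\Delta(\mathbf k)=\epsilon[\mathbf k]\,\kappa[\mathbf k]+\left(m[\mathbf k]+\lambda\epsilon[\mathbf k]\right)^2.\tag{11}$$

## 3 Maximally symmetric configurations: stable self-acceleration from vectors

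In this section we enlarge the family of vector profiles considered in [4], keeping the metric maximally symmetric.

### 3.1 The background solutions

Take
$$h_{\mu\nu}=-\tfrac12H^2x^2\eta_{\mu\nu}+\hat h_{\mu\nu},\qquad\pi=\tfrac12qx^2+\varphi,\qquad\mathbf E=(v_1x_1,v_2x_2,v_3x_3),$$
with constant $q$ and $v_i$. For $H^2>0$ the metric describes de Sitter space well inside the Hubble radius.

Define $C(q)=\sum_nc_nq^n$, and write $P=P(q,q)$ and $N=N(q)$. Expanding (1) to second order and integrating by parts gives
$$\mathcal L_{st}=3(H^2+2C)\,\hat h^\mu{}_\mu-24H^2C'\varphi-\tfrac12\hat h\,\mathcal E\hat h+2C'\,\hat h\,\mathcal E(\varphi\eta)-3H^2C''\varphi\Box\varphi .\tag{12}$$
Together with (4), the tadpole conditions are
$$H^2=-2C,\qquad24H^2C'=-N\,(v_1v_2+v_2v_3+v_3v_1),\qquad P\,(v_1+v_2+v_3)=0.\tag{13}$$
There are three ways to solve the last equation.

1. **No vector profile,** $v_i=0$. These are the known scalar solutions [1, 13].
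2. **No vector kinetic term,** $P=0$. The profile $A_\mu=\frac12n_\mu x^2$ of [4], with timelike $n_\mu$, has $v_1=v_2=v_3$ and belongs here. Since $\epsilon_i=0$, criterion (9) fails.
3. **A traceless profile,** $v_1+v_2+v_3=0$. Now $P$ is unconstrained, and the scalar equation becomes
$$48H^2C'=N\sum_iv_i^2.\tag{14}$$

The third branch is the new one. It exists for every $q$ with $C<0$ and $NC'>0$, so $H$ is an integration constant. The vector profile has to be anisotropic. Indeed, for $P\neq0$ it solves the source-free Maxwell equations, whose only regular rotation-invariant solution is $F_{\mu\nu}=0$.

### 3.2 Stability of the traceless branch

The shift $\hat h\to\hat h+2C'\varphi\,\eta$ in (12) separates a free graviton and adds $6C'^2\varphi\Box\varphi$. What remains is (5), with the constant coefficients
$$K_t=Z\equiv12C'^2-6H^2C'',\qquad K_i=Z-\gamma v_jv_k,\qquad\epsilon_i=\nu_i=P,\qquad m_i=-Nv_i.$$

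For constant coefficients the two criteria coincide. By (11), $\max_\lambda\kappa[\mathbf k]=\Delta/\epsilon[\mathbf k]$. The function $\kappa[\mathbf k]$ is concave in $\lambda$, and it is linear in the $k_i^2$, which range over a simplex when $|\mathbf k|=1$. The minimax theorem [15] then turns $\Delta>0$ into a single $\lambda$ for which all $\kappa_i>0$.

> **Result 1.** A solution on the traceless branch is stable if and only if $P>0$, $Z>0$, and there is a real $\lambda$ such that
> $$Z-\gamma v_jv_k+2\lambda Nv_i-\lambda^2P>0,\qquad i=1,2,3.$$
> For $\gamma=0$ the conditions reduce to $P>0$ and $Z>0$, however strong the vector profile is.

As an example take $c_2=c_3=\gamma=0$ and $c_1,\alpha,\beta>0$. Without a vector profile, (13) forces $H=0$. With one,
$$\sum_iv_i^2=\frac{48c_1H^2}{\beta},\qquad Z=12c_1^2,\qquad P=\alpha-\frac{\beta H^2}{c_1}.$$
Every Hubble rate with $0<H^2<\alpha c_1/\beta$ is thus realized by a stable solution, in which the acceleration is entirely due to the vector. The condition $P=0$ of [4] is the endpoint of this interval. All the inequalities are strict, so each solution survives small changes of $c_2$, $c_3$ and $\gamma$.

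## 4 Spherically symmetric configurations: how much charge the Vainshtein mechanism tolerates

We now place a point source at the origin and look for static fields $\pi(r)$ and $E(r)$. The eigenvalues are $p_i=(z,y,y)$ and $v_i=(u,v,v)$, where
$$y=\pi'/r,\qquad z=\pi'',\qquad v=E/r,\qquad u=E'.$$
From here on $P=P(y,y)$, $N=N(y)$ and $N_z=N(z)$. Integrating (2) and (4) once gives
$$g(y)-Nv^2=\frac M{r^3},\qquad Pv=\frac Q{r^3},\qquad g=d_2y+2d_3y^2+2d_4y^3.\tag{15}$$
These are the equations of [4], whose charge is $Q_0=Q/2$.

With $g_y=dg/dy$, the radial and angular coefficients in (5) are
$$\begin{aligned}
\epsilon_r&=P,&\epsilon_\perp&=P(y,z),\\
\nu_r&=\alpha+\beta z,&\nu_\perp&=\alpha+\beta y,\\
m_r&=2Nv,&m_\perp&=Nu+N_zv,\\
K_r&=g_y-\gamma v^2,\qquad&K_\perp&=d_2+2d_3(y+z)+6d_4yz-\gamma uv,
\end{aligned}\tag{16}$$
and $K_t=d_2+2d_3(2y+z)+6d_4(y^2+2yz)+24d_5y^2z$. The coefficients $\epsilon_\perp,\nu_r,\nu_\perp$ agree with the flat-space limit of the odd-parity action in [6, 7].

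Since $ry'=z-y$ and $rv'=u-v$, we have
$$\nu_r=(r\nu_\perp)',\qquad2r\,\epsilon_\perp=(r^2\epsilon_r)',\qquad2r\,\kappa_\perp=(r^2\kappa_r)'.\tag{17}$$
The last identity extends one found in [1] for a single scalar. Differentiating (15) gives
$$u=-\frac{2v\epsilon_\perp}P,\qquad R\,(y-z)=3(g+Nv^2),\qquad R\equiv K_r+\frac{m_r^2}P.\tag{18}$$
For radial $\mathbf k$, the condition $\Delta>0$ is $R>0$, which is the gradient condition checked in [4].

Two combinations of couplings will matter:
$$\Gamma=\alpha\gamma-\beta^2,\qquad\Theta=3\beta d_4-\gamma d_3 .$$
From the definitions,
$$\gamma P=N^2+\Gamma,\qquad\gamma\epsilon_\perp=NN_z+\Gamma.\tag{19}$$
Combining $N_z=N-\gamma(y-z)$ with (18) gives
$$RN_z=Ng_y-3\gamma g-\frac{4\Gamma Nv^2}P,\qquad Ng_y-3\gamma g=2\Theta y^2+(4\beta d_3-2\gamma d_2)y+\beta d_2.\tag{20}$$

### 4.1 The behaviour near the source

Let $(\beta,\gamma)\ne(0,0)$ and $(M,Q)\ne(0,0)$. Suppose that a smooth solution of (15) is locally stable on some interval $0<r<r_0$. We assume nothing about the signs of the couplings, the branch of the solution, or its behaviour at infinity.

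By (9) and (17), $r^2P$ and $r\nu_\perp$ are positive and increasing, so they have finite limits as $r\to0$. If $\gamma\neq0$, the identity $\gamma r^2P=(rN)^2+\Gamma r^2$ and continuity show that $rN=\beta r+\gamma\pi'$ converges. If $\gamma=0$, we use $r\nu_\perp=\alpha r+\beta\pi'$ instead. In both cases $\pi'$ has a finite limit $a$, and
$$r^2P\to\gamma a^2\ge0,\qquad\frac{Q^2\,rN}{(r^2P)^2}\to2d_4a^3-M,\tag{21}$$
where the second limit follows from (15).

If $Q=0$, then $M=2d_4a^3$, so $a\neq0$ and $d_4\ne0$. The condition $R=g_y>0$ then gives $d_4>0$.

If $Q\neq0$, then $rN=O\big((r^2P)^2\big)$. This excludes $\gamma a^2=0$, as follows.

- Suppose $\gamma=0$. Then $rN=\beta r$ while $(r^2P)^2=O(r^2)$, which is impossible.
- Suppose $\gamma\ne0$ and $a=0$. Then $rN\to0$, and (19) bounds $|rN|$ by a constant times $(rN)^4+\Gamma^2r^4$. For small $r$, therefore, $|N|$ is at most a constant times $\Gamma^2r^3$. If $\Gamma=0$ this gives $N=P=0$, contrary to (9).

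  If $\Gamma\neq0$, then $y$ is bounded, $P\to\Gamma/\gamma$, $|v|$ grows as $r^{-3}$, and $Nv$ is bounded. From (18), $R=-\gamma v^2+O(1)$, $y-z=O(r^3)$ and $u/v\to-2$. Hence $m_\perp$ is bounded and $K_\perp/v^2\to2\gamma$. So $\Delta$ has opposite signs in the radial and angular directions, contrary to (9).

A stable charged source thus requires $\gamma>0$ and $a\neq0$.

### 4.2 An oblique instability and the charge bound

Continue with $Q\ne0$, and assume $\Theta\ne0$. The reflection $\pi\to-\pi$ reverses the signs of $\beta,d_3,d_5,M$ and $\Theta$, and we use it to make $a>0$. Then $y\to+\infty$, and $v/y$ tends to a constant $w$. By (15),
$$Q=\gamma wa^3,\qquad M=(2d_4-\gamma w^2)\,a^3.\tag{22}$$
The radial coefficients behave as
$$y^{-2}(K_r,m_r,\epsilon_r)\to(6d_4-\gamma w^2,\ 2\gamma w,\ \gamma),\qquad y^{-2}R\to R_0\equiv6d_4+3\gamma w^2.\tag{23}$$

Equation (20) now reads $RN_z=2\Theta y^2+O(y)$. Since $R$ is positive and $O(y^2)$, $N_z$ has the sign of $\Theta$ and stays away from zero. By (19), positivity of $\epsilon_\perp$ then requires $\Theta>0$, and
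$$\frac{\epsilon_\perp}{yN_z}\to1,\qquad\frac{2\Theta}{N_z}\to R_0,\qquad\frac{uy}{\epsilon_\perp}\to-\frac{2w}\gamma .$$
The last limit comes from (18). These statements remain true if $R_0=0$.

Substituting $z=(N_z-\beta)/\gamma$ in (16) gives
$$K_\perp=d_2+2d_3z+\frac y\gamma\,(6d_4N_z-2\Theta)-\gamma uv.$$
After division by $\epsilon_\perp$, the first two terms tend to zero, the third to $-3w^2$, and the fourth to $2w^2$. Likewise $m_\perp/\epsilon_\perp\to-2w+w$. Therefore
$$\epsilon_\perp^{-1}(K_\perp,m_\perp,\epsilon_\perp)\to(-w^2,\ -w,\ 1).\tag{24}$$

The leading angular terms cancel in $\Delta$, so the cross term between radial and angular gradients decides its sign. To isolate that term, fix $\tau>0$ and choose the oblique wave vector
$$k_r^2=y^{-2},\qquad k_\perp^2=\tau/\epsilon_\perp .$$
Equations (23) and (24) give
$$\Delta\to(6d_4-\gamma w^2-\tau w^2)(\gamma+\tau)+(2\gamma-\tau)^2w^2=\gamma R_0+6\tau\,(d_4-\gamma w^2).\tag{25}$$
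If $\gamma w^2>d_4$, this is negative for large $\tau$, and there is a gradient instability at all sufficiently small radii. Stability therefore requires $\gamma w^2\le d_4$. In particular $d_4>0$, and (22) yields
$$M\ge d_4a^3>0,\qquad d_4Q^2\le\gamma d_4^2a^6\le\gamma M^2.$$

> **Result 2.** Let $(\beta,\gamma)\neq(0,0)$, and let the field of a point source be locally stable at all sufficiently small radii. If $Q=0$, then $d_4>0$. If $Q\ne0$, then $\gamma>0$. If $Q\neq0$ and $\Theta\neq0$, then also $d_4>0$, $\Theta M>0$ and
> $$d_4Q^2\le\gamma M^2.\tag{26}$$

Cosmological boundary conditions cure some pathologies of screened solutions [16], but they do not remove this bound. Adding $-\frac12p_0t^2$ to $\pi$ adds a constant to $g$, changes $\nu_i$ as in (6), and replaces $(d_2,d_3,d_4)$ by
$$(d_2+2d_3p_0,\ d_3+3d_4p_0,\ d_4+4d_5p_0)$$
in $g$ and $K_i$. Every step above goes through with these shifted couplings.

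### 4.3 The cubic Galileon, and neutral sources

Take $d_4=0$, $d_3\ne0$ and $(\beta,\gamma)\neq(0,0)$. Result 2 excludes $Q=0$ at once. For $Q\ne0$ it requires $\gamma>0$, so that $\Theta=-\gamma d_3\ne0$, and then it requires $d_4>0$. Hence *the cubic Galileon has no stable static point-source solution*.

In the cubic model of [4], where $\gamma=0$, the unstable mode is easy to identify. Near the source $y\propto r^{-3/2}$, so $z/y\to-\frac12$. A vector wave travelling tangentially, with a radial magnetic field, has squared speed $\nu_r/\epsilon_\perp\to-1$.

For a neutral source with $M>0$ and decaying fields, the allowed vector couplings can be found exactly. Assume that the scalar sector is stable by itself, which requires $d_2>0$, $d_4\geq0$ and $d_3\ge\sqrt{3d_2d_4/2}$ [1]. By Result 2 we need $d_4>0$, and we set $\zeta=d_3/(3d_4)$. From (18),
$$z+\zeta=\frac{\zeta d_2+(4\zeta d_3-2d_2)\,y}{g_y}>0,$$
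and $z\to-\zeta$ at the source. The vector decouples from $\varphi$, and it is stable if and only if
$$0\le\gamma\zeta^2\le\beta\zeta\le\alpha .$$
Necessity follows from the limits of $P/y^2$, $\epsilon_\perp/y$ and $\nu_r$. Sufficiency follows from $y>0$, $z>-\zeta$ and $\epsilon_\perp=\nu_r+yN_z$.

### 4.4 The quartic Galileon: the bound is sharp

We now construct stable solutions up to the bound. Consider the theories with $\alpha=\beta=\gamma=1$ and $d_5=0$, so that $N=1+y$, $P=N^2$ and $\Gamma=0$. Choose
$$g=N^3-s_1N^2-s_2N-s_3,\qquad s_i\ge0,\quad s_1+s_2+s_3=1.\tag{27}$$
This means
$$d_4=\tfrac12,\qquad S\equiv2d_3=3-s_1\in[2,3],\qquad d_2=s_1+2s_2+3s_3\ge1,\qquad\Theta=\tfrac12s_1 .$$

Take $M\ge0$, and $Q\ge0$ without loss of generality. Equation (15) becomes $g-Q^2/(r^6N^3)=M/r^3$. Its left side increases with $y\geq0$, so there is a unique positive solution. This solution is smooth, vanishes at infinity, and diverges at the origin.

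Put $\chi=v/N$, which tends to $w$ at the origin, and $f=g/N^3$. For $Q>0$,
$$f=\chi^2+\frac MQ\,\chi,\qquad1=w^2+\frac MQ\,w.$$
Thus $w\le1$, and (26) is equivalent to $w^2\le\frac12$. As a function of $\chi$, $f$ is convex and increasing, so $f\le\chi/w\le1$. From (27), $1-f\le1/N$. Hence
$$0\le w-\chi\le w/N.\tag{28}$$
This also holds for $Q=0$, where $\chi=w=0$.

Equations (18) and (20) give
$$R=g_y+3\chi^2N^2>0,\qquad RN_z=T\equiv Ng_y-3g=s_1N^2+2s_2N+3s_3>0.$$
So $\epsilon_r=N^2$, $\epsilon_\perp=NN_z$, $\nu_r=N_z$ and $\nu_\perp=N$ are all positive. Appendix A shows that $K_t>0$.

It remains to make $\kappa$ positive. Using $u=-2\chi N_z$ in (16), we find
$$\kappa_\perp=-s_1N-s_2+(3N-s_1)N_z+NN_z\left[3\chi^2-(\lambda-\chi)^2\right].$$
Multiplication by $R$ gives
$$R\kappa_\perp=J+3\chi^2N(s_2N+3s_3)-NT(\lambda-\chi)^2,\tag{29}$$
where
$$J=(3N-s_1)T-(s_1N+s_2)g_y=(s_1^2+3s_2)\,y^2+Sd_2\,y+d_2^2.$$
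There are two cases.

**Charges within the bound.** Let $w^2\le\frac12$ and choose $\lambda=w$. By (28), the last term of (29) is at most $T/(2N)\le\frac12(s_1y+d_2)$ in magnitude. Therefore
$$R\kappa_\perp\ge(s_1^2+3s_2)\,y^2+\tfrac32y+\tfrac12>0.\tag{30}$$
By (17), $r^2\kappa_r$ is strictly increasing. By (23), it starts from $6a^2(d_4-\gamma w^2)\ge0$. Hence $\kappa_r>0$ for all $r>0$.

**Arbitrary charges when $\Theta=0$.** Let $s_1=0$ and choose $\lambda=0$. Then
$$R\kappa_\perp=J+\chi^2N(s_2N+6s_3)>0.$$
Now $r^2\kappa_r$ increases from $a^2(3-w^2)>0$, so again $\kappa_r>0$.

In both cases the energy (10) is a sum of squares. Appendix B shows that the first case persists when all seven couplings are varied around any member of (27) with $s_1>0$. Combining this with Result 2, we reach the following conclusion.

> **Result 3.** There is an open set of couplings $(d_2,\dots,d_5,\alpha,\beta,\gamma)$, containing all the theories (27) with $s_1>0$, on which a point source with $M>0$ has a stable screened solution if and only if $d_4Q^2\le\gamma M^2$. In the theories (27) with $s_1=0$, every source with $M\ge0$ has a stable screened solution, whatever its charge.

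Throughout the family (27), purely radial and purely angular modes are healthy for every charge. For radial modes this is $R>0$. For angular modes it follows from (11) and (29), with $\lambda=\chi$ at the point considered. The usual test along these two directions therefore misses the bound completely.

For an explicit example, take $s_1=1$ and $M=0$, at the radius where $N=9$. Then $\chi^2=8/9$ and
$$(K_r,m_r,\epsilon_r)=(153,\ 162\chi,\ 81),\qquad(K_\perp,m_\perp,\epsilon_\perp)=\tfrac1{49}(-63,\ -81\chi,\ 81).$$
With $\theta=k_\perp^2/(49k_r^2)$, one finds
$$\Delta=729\,k_r^4\,(\theta^2-22\theta+49).$$
This is positive for radial and angular propagation, but negative for $|\theta-11|<6\sqrt2$.

### 4.5 Phenomenological considerations

The quartic Vainshtein radius of [4] obeys
$$r_V^3\propto M\left(1+\sqrt{1+\mathcal Y_4}\right),\qquad\mathcal Y_4=\frac{16\,\hat d_4M_{Pl}^2Q_0^2}{\hat e_4M^2}.$$
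The bound (26) reads $\mathcal Y_4\le8$, so that
$$r_V(Q)\le2^{1/3}\,r_V(0).$$
A charge-dominated Vainshtein radius is possible only if $\Theta=0$, that is, if $6\hat e_3\hat d_4=\hat e_4\hat d_3$. For the electron, treated classically as in [4], $M_{Pl}^2Q_0^2/M^2\sim10^{42}$. Stability then needs either this tuning or $\hat d_4/\hat e_4\lesssim10^{-42}$.

The bound has a simple meaning. A test body with the same charge-to-mass ratio as the source feels an inward scalar-vector force proportional to
$$M\pi'-QE\to2a^4(d_4-\gamma w^2).$$
The instability appears exactly when this force becomes repulsive at short distance.

The restriction also applies to extended sources. The rescaling $(r,M,Q)\to(\ell r,\ell^3M,\ell^3Q)$ leaves (15) and (16) unchanged. An unstable region therefore lies at a fraction of $r_V$ fixed by the couplings and by $Q/M$, and it is present outside any spherical body smaller than that.

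## 5 Summary

We derived the exact quadratic Lagrangian for a Galileon coupled to a gauge field on electrostatic backgrounds, together with a necessary and a sufficient criterion for stability. These change both conclusions of [4].

Vector-supported self-acceleration can be stable. A traceless field gradient sustains de Sitter space while keeping the vector kinetic term. Charged screening, on the other hand, is much more restricted than spherical fluctuations suggest. The cubic Galileon is unstable, and theories with $\Theta\neq0$ obey the bound $d_4Q^2\le\gamma M^2$. Neither the constant in this bound nor the exception $\Theta=0$ can be improved upon in general.

These statements concern linear fluctuations of the Lagrangian of Section 2, with $c_3=0$ for screening. In that Lagrangian the vector stress does not source the metric, so the de Sitter solutions are established only well inside the Hubble radius. Their anisotropy would have to be reconsidered in a covariant completion. We have not required subluminal propagation, nor classified all the couplings for which (26) is sufficient. Finally, the oblique instability comes from the mixing of two fields, which also occurs around the black holes of [7, 8]. It would be useful to test those solutions in oblique directions.

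## Appendix A. The scalar kinetic term

In the family (27), $K_t=g_y+(S+6y)z$ and $z=T/R-1$. Since $\chi^2\le f$, we have
$$R\le g_y+\frac{3g}N=\frac{T+6g}N,\qquad\text{so that}\qquad-z\le\frac{6g-yT}{T+6g}.$$
Insert $g=y^3+Sy^2+d_2y$ and $T=(3-S)y^2+2(S-d_2)y+d_2$. This gives
$$\begin{aligned}
(T+6g)K_t&\ge g_y(T+6g)-(S+6y)(6g-yT)\\
&=18y^5+(21S-9)y^4+(9S^2-15S+6d_2)y^3+(11S-24)d_2y^2+(4d_2-S)d_2y+d_2^2 .
\end{aligned}$$
For $2\le S\le3$ and $d_2\ge1$, the last line is at least $d_2\,y\,(6y^2-2y+1)+d_2^2$, which is positive for $y\geq0$.

## Appendix B. Stability on an open set of couplings

Fix a member of (27) with $s_1>0$. Nearby couplings also have $d_4,\gamma,\Theta>0$. By rescaling, every source with $M>0$ that obeys (26) can be brought to the form (22) with $a=1$ and $w=\vartheta\sqrt{d_4/\gamma}$, where $\vartheta\in[-1,1]$.

For $0\le r\le1$, equations (15) multiplied by $r^3$ are polynomial in $(\pi',E,r)$. Their Jacobian with respect to $(\pi',E)$ is $r^4PR$. For $1\le r\le\infty$ they are polynomial in $(y,v,r^{-3})$, with Jacobian $PR$. At the chosen couplings both Jacobians are positive, endpoints included. By the implicit function theorem and compactness, the solutions persist for nearby couplings, uniformly in $\vartheta$. They depend smoothly on all variables, and $(\pi',E)=(1,w)$ at $r=0$.

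Choose $\lambda=w$. On $0\le r\le1$ the quantities
$$r^2K_t,\qquad r^2\epsilon_r,\qquad r\epsilon_\perp,\qquad r\nu_\perp,\qquad\nu_r,\qquad r\kappa_\perp$$
are polynomials in $r,\pi',\pi'',E,E'$, and so are smooth. The derivation of (24) needs only $a,\gamma,\Theta,R>0$, and it also covers $w=0$. It gives $\kappa_\perp/\epsilon_\perp\to0$. Hence $r\kappa_\perp$ vanishes at $r=0$ for all nearby couplings, and $\kappa_\perp$ itself is jointly continuous there.

At the chosen couplings, the first five quantities and $\kappa_\perp$ are positive for $r>0$, by Section 4.4. At $r=0$ the first five equal $3$, $1$, $s_1/R_0$, $1$ and $s_1/R_0$, while (30) gives $\kappa_\perp\ge s_1^2/R_0>0$. At $r=\infty$ we have $K_t=d_2$, $\epsilon_i=\nu_i=1$ and $\kappa_\perp=d_2-w^2>0$.

By compactness, all these quantities stay positive for nearby couplings. Finally, $r^2\kappa_r$ increases from $6(d_4-\gamma w^2)\ge0$, so $\kappa_r>0$ for $r>0$ and the global criterion holds.
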